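\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{ass}{Assumption}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\om}{\overline{m}}
\newcommand{\jp}[1]{\langle #1\rangle}

\title{Multiscale Statistics in Deconvolution:\\ A Short Proof of the Distribution-Free Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
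\maketitle

\begin{abstract}
Schmidt-Hieber, Munk and D\"umbgen showed that a multiscale statistic for shape constraints in density deconvolution is close to a distribution-free Gaussian statistic, and that the latter is almost surely bounded from above. We give a short proof of this theorem and of the general approximation theorem behind it. No calculus of pseudo-differential operators is needed, since the Fourier transform of each test function is an explicit integral over $[0,1]$. The probabilistic part consists of the Koml\'os--Major--Tusn\'ady theorem, integration by parts along sample paths, and two union bounds. The argument also improves the remainder, lets the largest scale tend to zero arbitrarily slowly, and admits fractional derivatives of every positive order.
\end{abstract}

\section{Introduction}

Suppose that a sample $X_1,\ldots,X_n$ from an unknown density $f$ is seen only through
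\begin{equation}\label{eq.model}
  Y_i=X_i+\epsilon_i,\qquad i=1,\ldots,n.
\end{equation}
The errors are i.i.d., independent of the sample, and have a known density $f_\epsilon$. We denote the density of $Y_i$ by $g$ and its distribution function by $G$. Qualitative properties of $f$, such as monotonicity or convexity, are sign conditions on $\op(p)f$ for a suitable operator $\op(p)$. Schmidt-Hieber, Munk and D\"umbgen \cite{SMD} test such conditions at all locations $t$ and scales $h$ at once. Their confidence statements rest on an approximation of the multiscale statistic by a functional of Brownian motion whose law is free of $f$. This is Theorem~2 of \cite{SMD}, and it is deduced there from a result on general test functions, Theorem~1. (Numbers refer to the arXiv version.)

We prove both theorems by a shorter route. The printed statements need three corrections, without which they are false; see Remarks \ref{rem.one} and \ref{rem.two}. None of these gives up anything that the proofs in \cite{SMD} establish.

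\subsection{Example: Monotonicity under Laplace errors}

Let $\mF(f_\epsilon)(s)=(1+\theta^2s^2)^{-1}$ and let $\phi$ be a smooth kernel on $[0,1]$. The local average $\int\phi(\frac{s-t}h)f'(s)\,ds$ is estimated without bias by the sample mean of
\[
  v_{t,h}=\theta^2h^{-3}\phi'''\big(\tfrac{\cdot-t}h\big)-h^{-1}\phi'\big(\tfrac{\cdot-t}h\big).
\]
The normalized function $\Psi=v_{t,h}/\|v_{t,h}\|_2$ lives on $[t,t+h]$ and has total variation of order $h^{-1/2}$. We integrate it against the empirical process and make three replacements. The empirical process becomes a Brownian bridge, the bridge becomes a Brownian motion, and $\sqrt g$ is frozen at $t$. Each error is at most the supremum of one sample path times the total variation of one deterministic function. This gives the orders $(nh)^{-1/2}\log n$, $h^{1/2}$ and $h^{1/2}$. The random factors do not depend on $t$, $h$ or $G$, so uniformity requires no further argument.

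\subsection{Pseudo-differential operators and pathwise bounds}

For a general operator and general errors, $v_{t,h}$ is defined through the adjoint of $\op(p)$ and need not have compact support. In \cite{SMD} the adjoint is treated as a pseudo-differential operator in its own right. This calls for the expansion of its symbol, commutator identities, a parametrix, and Sobolev bounds that are uniform over a family of symbols. We never use the symbol of the adjoint. By Fubini's theorem,
\begin{equation}\label{eq.key}
  \mF(v_{t,h})(s)=\int b(x,s)\,\phi\big(\tfrac{x-t}h\big)e^{-ixs}\,dx,
  \qquad b(x,s):=\frac{\overline{p(x,s)}}{\mF(f_\epsilon)(-s)}.
\end{equation}
After rescaling, this is an integral over $[0,1]$, and everything we need can be read off from it. Integration by parts in $x$ gives regularity of $v_{t,h}$, and integration by parts in $s$ gives decay. Freezing $x$ at $t$ gives a lower bound for its norm.

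For the tails of $v_{t,h}$ we tie the Brownian motion to the data only on a fixed neighborhood of $[0,1]$, where $g$ is bounded from below. Elsewhere we use independent noise. The argument of the example then goes through with one more error term.

\subsection{Comparison with related work}

The closest work is \cite{SMD}, and we know of no other proof of its two theorems. That proof follows Gin\'e, Koltchinskii and Sakhanenko \cite{GKS}. It combines the Koml\'os--Major--Tusn\'ady (KMT) theorem \cite{KMT} with Koltchinskii's theorem on convex hulls \cite{Kol}, Theorem~6.1 of D\"umbgen and Spokoiny \cite{DS}, Hwang's $L^2$ bound \cite{Hwa}, the symbolic calculus \cite{Hor}, and ten auxiliary lemmas. Of these we keep only KMT, and we need one proposition and two lemmas, all proved below. The other facts we use are textbook material: L\'evy's modulus of continuity, the law of the iterated logarithm, Kolmogorov's continuity criterion, and the Hausdorff--Young inequality.

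The individual devices have a history. Integrating by parts against a strong approximation and then freezing $\sqrt g$ goes back to Bickel and Rosenblatt \cite{BR}; for deconvolution see Bissantz et al.\ \cite{BDHM}. Bounds for Wiener integrals by weighted variations, and the two integrations by parts in the frequency variable, appear in Lemmas B.10 and B.2 of \cite{SMD}. The formula for the adjoint behind \eqref{eq.key} is standard. Our Lemma \ref{lem.gauss} is a special case of the theorem in \cite{DS}, and we prove it by the method of L\'evy \cite{Lev}.

Later work has taken other directions. Eckle, Bissantz and Dette \cite{EBD} treat directional derivatives in several dimensions. Their approximation is in distribution, over polynomially many test functions and a narrower range of scales. Proksch, Werner and Munk \cite{PWM} study inverse regression by means of the coupling in \cite{CCK}. K\"ohne and Mies \cite{KM} replace the additive calibration by a multiplicative one.

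Section \ref{sec.general} states the result for general test functions and Section \ref{sec.decon} the result for deconvolution. Section \ref{sec.disc} contains a brief discussion. The theorems are proved in Appendix \ref{app.proofs} and the two lemmas in Appendix \ref{app.lemmas}. Appendix \ref{app.examples}, on which the proofs do not depend, shows why the corrections are needed.

\medskip

\emph{Notation:} Points of $\mT=[0,1]\times(0,1]$ are written $z=(t,h)$, and $|z-z'|=|t-t'|+|h-h'|$. We put $\jp{s}=(1+s^2)^{1/2}$ and $\mF(F)(s)=\widehat F(s)=\int e^{-ixs}F(x)\,dx$. The total variation of $F$ on $\R$ is $\TV(F)$, and $|dF|$ is the variation measure of its distributional derivative. The $L^2$-Sobolev spaces are denoted by $H^N$. Constants hidden in $\lesssim$ are deterministic and do not depend on $n$, $z$ or $G$.

\section{Multiscale statistics for general test functions}\label{sec.general}

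The convolution structure plays no role in this section. Let $Y_i=G^{-1}(U_i)$ with $U_i$ independent and uniform on $[0,1]$. Fix $c,C>0$ and $0\le q<1/2$. The class $\mG$, assumed nonempty, consists of all distribution functions with a density $g$ such that $g\ge c$ on $[0,1]$, $\|g\|_\infty\le c^{-1}$, and $\sigma:=\sqrt g$ satisfies
\begin{equation}\label{eq.lip}
  |\sigma(x)-\sigma(y)|\le C(1+|x|+|y|)^q|x-y|\qquad\text{for all }x,y\in\R.
\end{equation}
Let $\widehat g_n$ be an estimator of $g$ with $\Delta_n:=\sup_{G\in\mG}\|\widehat g_n-g\|_\infty=O_P(1/\log n)$. Fix $\nu>e$ and put
\[
  L_h=\log\frac\nu h,\qquad w_h=\frac{\sqrt{L_h/2}}{\log L_h}.
\]
Consider real functions $\psi_z$, numbers $V_z>0$, and an arbitrary nonempty set $B_n\subset[0,1]\times[l_n,u_n]$. With $T_z=n^{-1/2}\sum_{i=1}^n\psi_z(Y_i)$, the multiscale statistic and its Gaussian counterpart are
\[
  T_n=\sup_{z\in B_n}w_h\bigg(\frac{|T_z-\E T_z|}{V_z\sqrt{\widehat g_n(t)}}-\sqrt{2L_h}\bigg),\qquad
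  T_n^\infty(W)=\sup_{z\in B_n}w_h\bigg(\frac{|\int\psi_z\,dW|}{V_z}-\sqrt{2L_h}\bigg).
\]
Here $W$ is a two-sided standard Brownian motion, and the Wiener integrals are taken in a version continuous in $z$. The following is Assumption 1 of \cite{SMD}, less a bound on $\|\psi_z\|_\infty$ that is implied by the others.

\begin{ass}\label{ass.test}
For all $z,z'\in\mT$:
\begin{itemize}
\item[(i)] $\|\psi_z\|_2\le V_z$.
\item[(ii)] $h^{1/2}\TV(\psi_z)+h^{-1/2}\|\psi_z\|_1\lesssim V_z$.
\item[(iii)] For some $\alpha>1/2$,
\[
  \kappa_n:=\sup_{z\in B_n,\,G\in\mG}w_hV_z^{-1}\TV\big(\psi_z\,[\sigma-\sigma(t)]\,\jp{\cdot}^\alpha\big)\to0.
\]
\item[(iv)] $\|\psi_z-\psi_{z'}\|_2+|V_z-V_{z'}|\lesssim(V_z\vee V_{z'})\,\big(|z-z'|/(h\wedge h')\big)^{1/2}$.
\end{itemize}
\end{ass}

The rate in both theorems is
\[
  \rho_n=\Delta_n\frac{\log n}{\log\log n}+\frac{\log^{3/2}n}{\sqrt{nl_n}\,\log\log n}+\frac{\sqrt{u_n\log(1/u_n)}}{\log\log(1/u_n)}.
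\]

\begin{thm}\label{thm.general}
Suppose that Assumption \ref{ass.test} holds, $nl_n/\log^3n\to\infty$ and $u_n\to0$. For each $n$, the variables $U_1,\ldots,U_n$ and two-sided standard Brownian motions $W^G$, $G\in\mG$, can be constructed on one probability space so that
\[
  \sup_{G\in\mG}\big|T_n-T_n^\infty(W^G)\big|=O_P(\rho_n+\kappa_n).
\]
Furthermore, $z\mapsto V_z^{-1}\int\psi_z\,dW$ has a continuous version on $\mT$, and
\begin{equation}\label{eq.finite}
  \sup_{z\in\mT}w_h\bigg(\frac{|\int\psi_z\,dW|}{V_z}-\sqrt{2L_h}\bigg)<\infty\quad\text{almost surely.}
\end{equation}
\end{thm}

\begin{rem}\label{rem.one}
This is Theorem 1 of \cite{SMD} with the same rate, and with the supremum over $G$ inside the probability. Continuity of the sample paths, a hypothesis there, is a conclusion here. The Brownian motion constructed in \cite{SMD} also depends on $G$, although the statement there does not show it. This cannot be avoided (Example \ref{ex.W}). The law of $T_n^\infty(W^G)$ is the same for all $G$.
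\end{rem}

\section{Shape constraints in the deconvolution model}\label{sec.decon}

For $\om\in\R$, let $S^{\om}$ be the set of smooth $a:\R^2\to\mathbb C$ with $|\partial_x^i\partial_s^ja(x,s)|\le C_{ij}\jp{s}^{\om-j}$ for all $i,j\ge0$. The symbol $a$ is elliptic if $|a(x,s)|\gtrsim|s|^{\om}$ for all $x$ and all sufficiently large $|s|$. With $\iota_s^\mu=\exp(\mu\pi i\operatorname{sign}(s)/2)$, we consider symbols
\[
  p(x,s)=a(x,s)|s|^\gamma\iota_s^\mu,\qquad a\in S^{\om},\quad\gamma\ge0,\quad\mu\in\R,
\]
of order $m=\om+\gamma$. The associated operator is $(\op(p)F)(x)=(2\pi)^{-1}\int e^{ixs}p(x,s)\widehat F(s)\,ds$, and we write $\Op(a)$ for $\op(a)$.

\begin{ass}\label{ass.noise}
The function $\mF(f_\epsilon)$ is twice differentiable, and for some $r\ge0$,
\[
  |\mF(f_\epsilon)(s)|\gtrsim\jp{s}^{-r},\qquad|\partial_s^j\mF(f_\epsilon)(s)|\lesssim\jp{s}^{-r-j},\quad j=0,1,2.
\]
\end{ass}

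Given a kernel $\phi$, let $\phi_z=\phi((\cdot-t)/h)$. As in \cite{SMD}, define $v_z$ by
\begin{equation}\label{eq.defv}
  \mF(v_z)(s)=\frac{|s|^\gamma\iota_s^{-\mu}}{\mF(f_\epsilon)(-s)}\,\mF\big(\Op(a)^\star\phi_z\big)(s),
\end{equation}
where $\Op(a)^\star$ is the adjoint with respect to the $L^2$ inner product. From now on $T_n$ and $T_n^\infty$ are formed with
\[
  \psi_z=\Re v_z,\qquad V_z=\|v_z\|_2 .
\]
In model \eqref{eq.model}, for real $\phi$ and sufficiently smooth $f$, this choice makes $n^{-1/2}T_z$ an unbiased estimator of $\int\phi_z\Re(\op(p)f)$.

\begin{thm}\label{thm.decon}
Suppose that Assumption \ref{ass.noise} holds, that $d:=m+r>0$, and that
\begin{itemize}
\item[(i)] $nl_n/\log^3n\to\infty$ and $u_n\to0$;
\item[(ii)] $\phi\ne0$ is supported in $[0,1]$, $\phi\in H^N$ and $\TV(\phi^{(N)})<\infty$, where $N=\lfloor d+5/2\rfloor$;
\item[(iii)] $a$ is elliptic.
\end{itemize}
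Then there is $h_0>0$ such that $V_z>0$ whenever $h\le h_0$, and there is a construction as in Theorem~\ref{thm.general} with
\[
  \sup_{G\in\mG}\big|T_n-T_n^\infty(W^G)\big|=O_P(\rho_n).
\]
The bound \eqref{eq.finite} holds whenever its left side is defined, that is, whenever $V_z>0$ on $\mT$. It always holds if the supremum is restricted to $h\le h_0$.
\end{thm}

\begin{rem}\label{rem.two}
Theorem 2 of \cite{SMD} assumes in addition that $u_n=o(\log^{-3}n)$ and $\gamma\notin(0,1)$. Its rate $r_n$ is $\rho_n$ with the last term replaced by the larger quantity $u_n^{1/2}\log^{3/2}n$. Besides the dependence of $W$ on $G$, two points need correction.

First, the remainder is printed as $o_P(r_n)$. The proof there applies Theorem 1 and so yields $O_P(r_n)$, and the version with $o_P$ is false (Example \ref{ex.oP}).

Second, no lower bound on $m$ is printed, but one is needed (Example \ref{ex.order}). The proof in \cite{SMD} requires $\om\ge0$. Indeed, its Lemma B.2 is applied to the symbols $h^{\om}a^\star(t+hx,s/h)$, with $a^\star$ the symbol of the adjoint, and these are not bounded uniformly in $h$ if $a$ is elliptic of negative order. Since $r>0$ in \cite{SMD}, our condition $m+r>0$ includes all cases with $\om\ge0$. The direct problem with $\op(p)$ the identity, mentioned there separately, is the case $\psi_z=\phi_z$ of Theorem \ref{thm.general}.
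\end{rem}

\section{Discussion and outlook}\label{sec.disc}

The confidence rectangles that \cite{SMD} derives from its Theorem 2 can be derived in the same way from Theorem \ref{thm.decon}. Slowly decreasing largest scales such as $u_n=1/\log\log n$ are now allowed, and so are fractional derivatives of order between $0$ and $1$. The one deep input is the KMT theorem, which is the source of the second term of $\rho_n$. We make no claim for general symbols with $m+r\le0$. We also do not revisit Theorem 3 of \cite{SMD}, a variant in which further assumptions allow $v_z$ to be replaced by its principal part.

\appendix

\section{Proofs of the theorems}\label{app.proofs}

Let $\alpha_n(u)=n^{-1/2}\sum_{i=1}^n(\one\{U_i\le u\}-u)$ be the uniform empirical process.

\begin{thm}[KMT \cite{KMT}]\label{thm.kmt}
There are universal constants $C_1,C_2,C_3>0$ such that, for each $n$, one can construct $U_1,\ldots,U_n$ together with a Brownian bridge $M^\circ$ satisfying
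\[
  \P\big(\sqrt n\,\|\alpha_n-M^\circ\|_\infty>C_1\log n+x\big)\le C_2e^{-C_3x}\qquad\text{for all }x>0.
\]
\end{thm}

By \eqref{eq.lip} we can fix $\delta\in(0,1]$ such that, for all $G\in\mG$, the function $\sigma$ is at least $\sqrt c/2$ on
\[
  I=[-\delta,1+\delta].
\]
On $I$ it is also Lipschitz, uniformly in $G$. Hence $\TV(\one_IF/\sigma)\lesssim\TV(\one_IF)$ for every $F$. Put $\Psi_z=\psi_z/V_z$ and, for a fixed $\beta>1/2$, measure the tails of a function by
\[
  \Theta(F)=\int\jp{s}^\beta\,|d(\one_{I^c}F)|(s).
\]
Both approximations follow from the next result.

\begin{prop}\label{prop.coupling}
Let $nl_n/\log^3n\to\infty$ and $u_n\to0$. Suppose that $z\mapsto\Psi_z\in L^2$ is continuous on $B_n$, that
\begin{equation}\label{eq.size}
  \TV(\Psi_z)\lesssim h^{-1/2},\qquad\int_I|\Psi_z|\lesssim h^{1/2}\qquad(z\in B_n),
\end{equation}
and that
\[
  \eta_n:=\sup_{z\in B_n,\,G\in\mG}w_h\Big\{\TV\big(\one_I\Psi_z[\sigma-\sigma(t)]\big)+\Theta(\Psi_z)\Big\}\to0.
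\]
Then there is a construction with $\sup_{G\in\mG}|T_n-T_n^\infty(W^G)|=O_P(\rho_n+\eta_n)$.
\end{prop}

\begin{proof}
\emph{Construction.} Take $\alpha_n$ and $M^\circ$ from Theorem \ref{thm.kmt}. Add a standard normal variable $\zeta$ and a two-sided Brownian motion $\widetilde W$, independent of each other and of the rest. Then $M(u)=M^\circ(u)+u\zeta$ is a Brownian motion on $[0,1]$. By Theorem \ref{thm.kmt}, L\'evy's modulus of continuity and the law of the iterated logarithm,
\[
  \Xi_n:=\frac{\sqrt n\,\|\alpha_n-M^\circ\|_\infty}{\log n}
  +\sup_{u\ne u'}\frac{|M(u)-M(u')|}{\sqrt{|u-u'|\log(e/|u-u'|)}}
  +\sup_s\frac{|\widetilde W(s)|}{\jp{s}^\beta}=O_P(1).
\]
Note that $|\zeta|\le\|M\|_\infty\le\Xi_n$ and that $\Xi_n$ does not involve $G$. Since $M\circ G$ has independent increments of variance $\sigma^2(s)\,ds$, the formula
\[
  dW^G=\one_I\,\sigma^{-1}d(M\circ G)+\one_{I^c}\,d\widetilde W
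\]
defines a two-sided standard Brownian motion. We read integrals against a continuous path $X$ pathwise, as $\int F\,dX=-\int X\,dF$. Then
\[
  Z_z:=\int\frac{\one_I\Psi_z}{\sigma}\,d(M\circ G)+\int\one_{I^c}\Psi_z\,d\widetilde W
\]
is a version of $\int\Psi_z\,dW^G$. It is continuous on $B_n$. Indeed, the measures $d(\one_I\Psi_z/\sigma)$ and $\jp{s}^\beta d(\one_{I^c}\Psi_z)$ have bounded mass and are continuous in $z$ as distributions, hence weak-$*$ continuous. The first are supported in $I$, and the second are integrated against $\widetilde W/\jp{\cdot}^\beta$, which vanishes at infinity.

\emph{The coupling error.} Write $\Psi=\Psi_z$ and $S_z=(T_z-\E T_z)/V_z=\int\Psi\,d(\alpha_n\circ G)$. Then
\begin{align*}
  S_z-\sigma(t)Z_z={}&\int\Psi\,d\big((\alpha_n-M^\circ)\circ G\big)-\zeta\int\Psi g\\
  &+\int\frac{\one_I\Psi[\sigma-\sigma(t)]}{\sigma}\,d(M\circ G)
  +\int\one_{I^c}\Psi\,d\big(M\circ G-\sigma(t)\widetilde W\big).
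\end{align*}
By the Jordan decomposition, $\Psi$ is a signed mixture of indicators of open or closed half-lines with total weight $\TV(\Psi)$. So the first term is at most $\|\alpha_n-M^\circ\|_\infty\TV(\Psi)$ in modulus. For the second, $|\int\Psi g|\le c^{-1}\int_I|\Psi|+\Theta(\Psi)$. The third is $\lesssim\Xi_n\TV(\one_I\Psi[\sigma-\sigma(t)])$ and the fourth is $\lesssim\Xi_n\Theta(\Psi)$. Together with \eqref{eq.size}, this gives
\begin{equation}\label{eq.err}
  w_h|S_z-\sigma(t)Z_z|\lesssim\Xi_n\Big(\frac{w_h\log n}{\sqrt{nh}}+w_h\sqrt h+\eta_n\Big).
\end{equation}

\emph{Estimating $g$.} Let $X=M\circ G$. As $g\le c^{-1}$, its oscillation over intervals of length $h$ is at most some $\omega\lesssim\Xi_n\sqrt{hL_h}$. The moving average $X_h(s)=h^{-1}\int_s^{s+h}X$ satisfies $|X-X_h|\le\omega$ and $|X_h'|\le\omega/h$. Splitting $X=(X-X_h)+X_h$, we get $|\int F\,dX|\le\omega(\TV(F)+\|F\|_1/h)$. With $F=\one_I\Psi/\sigma$ and \eqref{eq.size}, it follows that
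\begin{equation}\label{eq.Z}
  w_h|Z_z|\lesssim\Xi_n\big(w_h\sqrt{L_h}+\eta_n\big).
\end{equation}
On the event $\{\Delta_n\le c/2\}$, whose probability tends to one,
\[
  |T_n-T_n^\infty(W^G)|\le\sup_{z\in B_n}w_h\bigg|\frac{S_z}{\sqrt{\widehat g_n(t)}}-Z_z\bigg|
  \lesssim\sup_{z\in B_n}w_h\big(|S_z-\sigma(t)Z_z|+\Delta_n|Z_z|\big).
\]
For small $h$, the functions $w_h$ and $w_h\sqrt{L_h}$ decrease and $w_h\sqrt h$ increases. Moreover, $l_n\ge1/n$ for large $n$. By \eqref{eq.err} and \eqref{eq.Z}, the right side is therefore $\lesssim\Xi_n(\rho_n+\eta_n)$, simultaneously for all $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.general}]
Conditions (i) and (iv) give $\|\Psi_z\|_2\le1$ and
\begin{equation}\label{eq.holder}
  \|\Psi_z-\Psi_{z'}\|_2\le\frac{\|\psi_z-\psi_{z'}\|_2+|V_z-V_{z'}|}{V_z\vee V_{z'}}\lesssim\Big(\frac{|z-z'|}{h\wedge h'}\Big)^{1/2}.
\end{equation}
So continuity and \eqref{eq.finite} follow from Lemma \ref{lem.gauss}. Condition (ii) gives \eqref{eq.size}. By Proposition \ref{prop.coupling}, it remains to show that $\eta_n\lesssim\kappa_n$, where we take $1/2<\beta<\alpha$.

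Put $F=\Psi_z[\sigma-\sigma(t)]\jp{\cdot}^\alpha$. Since $F(t)=0$, condition (iii) gives $\|F\|_\infty\le\TV(F)\le\kappa_n/w_h$ for every $G\in\mG$. Multiplying $F$ by $\one_I\jp{\cdot}^{-\alpha}$ bounds the first term in $\eta_n$.

For the second term we choose a convenient $G$. Let $\Lambda(s)=C\int_0^s(1+2|u|)^q\,du$. Then \eqref{eq.lip} is equivalent to $|\sigma(x)-\sigma(y)|\le|\Lambda(x)-\Lambda(y)|$; one direction follows by differentiation and the other by Jensen's inequality. For $x_0\le0$ consider the trapezoid
\[
  \sigma_{x_0}(s)=\Big(\sqrt c-\operatorname{dist}\big(\Lambda(s),[\Lambda(x_0),\Lambda(1)]\big)\Big)_+ .
\]
Every admissible $\sigma$ dominates $\sigma_0$, so $c\le\int\sigma_0^2\le1$. As $x_0\to-\infty$, the integral $\int\sigma_{x_0}^2$ increases continuously to infinity. Thus some $\sigma_{x_0}^2$ is the density of a member of $\mG$. For this member, $\one_{(1+\delta,\infty)}\Psi_z=F\chi$ with
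\[
  \chi(s)=-\frac{\one_{(1+\delta,\infty)}(s)\,\jp{s}^{-\alpha}}{\min\{\sqrt c,\ \Lambda(s)-\Lambda(1)\}}.
\]
This fixed function has bounded variation and is a multiple of $\jp{s}^{-\alpha}$ for large $s$. Hence
\[
  \int\jp{s}^\beta|d(F\chi)|\lesssim\TV(F)\,\big\|\jp{\cdot}^\beta\chi\big\|_\infty+\|F\|_\infty\int\jp{s}^\beta|d\chi|\lesssim\kappa_n/w_h.
\]
A trapezoid extended to the right deals with $(-\infty,-\delta)$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.decon}]
We use Lemma \ref{lem.kernel} and its notation, and take $\beta=3/4$. Let $h\le h_0$. By part (c), $V_z=h^{1/2-d}\|K_z\|_2\gtrsim h^{1/2-d}$. With $y=(u-t)/h$ we thus have
\[
  |\Psi_z(u)|\lesssim h^{-1/2}|K_z(y)|,\qquad|\Psi_z'(u)|\lesssim h^{-3/2}|K_z'(y)|.
\]
Since $I\subset[t-2,t+2]$, part (a) yields
\[
  \TV(\Psi_z)\lesssim h^{-1/2},\qquad\int_I\big(|\Psi_z(u)|+|u-t|\,|\Psi_z'(u)|\big)\,du\lesssim h^{1/2}.
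\]
Off the interior of $I$ we have $|u-t|\gtrsim\jp{u}$, so part (a) also yields $|\Psi_z(u)|\lesssim h^{1/2}$ and $|\Psi_z'(u)|\lesssim h^{1/2}\jp{u}^{-2}$ there. These bounds give \eqref{eq.size} and $\Theta(\Psi_z)\lesssim h^{1/2}$. As $\sigma$ is Lipschitz on $I$, they also give $\TV(\one_I\Psi_z[\sigma-\sigma(t)])\lesssim h^{1/2}$. Therefore $\eta_n\lesssim w_{u_n}\sqrt{u_n}$, which is of the order of the last term of $\rho_n$. The map $z\mapsto\Psi_z$ is continuous in $L^2$ by part (b), and Proposition \ref{prop.coupling} proves the approximation.

Suppose now that $V_z>0$ on $\mT$. By part (b), $V_z$ is continuous, so it is bounded from below on $[0,1]\times[h_0,1]$. Hence $V_z\gtrsim h^{1/2-d}$ on all of $\mT$. For $h\le h'$, part (b) gives
\[
  \|\Psi_z-\Psi_{z'}\|_2\le2\min\Big\{1,\frac{\|v_z-v_{z'}\|_2}{V_z}\Big\}\lesssim\min\Big\{1,\frac{|z-z'|}h\Big\}\le\Big(\frac{|z-z'|}h\Big)^{1/2},
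\]
and Lemma \ref{lem.gauss} gives \eqref{eq.finite}. For the supremum over $h\le h_0$, apply the same argument to $\Psi_{t,h\wedge h_0}$.
\end{proof}

\section{Technical lemmas}\label{app.lemmas}

\begin{lem}\label{lem.gauss}
Suppose that $\|\Psi_z\|_2\le1$ and $\|\Psi_z-\Psi_{z'}\|_2^2\lesssim|z-z'|/(h\wedge h')$ on $\mT$. Then $Z(z)=\int\Psi_z\,dW$ has a continuous version, and $\sup_{z\in\mT}w_h(|Z(z)|-\sqrt{2L_h})<\infty$ almost surely.
\end{lem}

\begin{proof}
Kolmogorov's criterion gives the continuous version. Let $z_k\in\mT$ be obtained by rounding both coordinates of $z$ up to multiples of $2^{-k}$. The increment $Z(z_{k+1})-Z(z_k)$ has standard deviation $\lesssim(2^{-k}/h)^{1/2}$. As $z$ varies, there are $O(4^k)$ different increments. Each exceeds $2\sqrt k$ standard deviations in modulus with probability at most $2e^{-2k}$, and $\sum_k4^ke^{-2k}<\infty$. Apply the Borel--Cantelli lemma and sum the increments. Almost surely, for all large $k$ and all $z$,
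\begin{equation}\label{eq.chain}
  |Z(z)-Z(z_k)|\lesssim(k2^{-k}/h)^{1/2}.
\end{equation}

Now let $2^{-j}<h\le2^{1-j}$ and choose $k=j+\lceil2\log_2j\rceil$. The right side of \eqref{eq.chain} is then $O(j^{-1/2})$, and $z_k$ takes $O(2^jj^4)$ values. The maximum of $|Z|$ over these values exceeds $\sqrt{2\log(2^jj^6)}$ with probability $O(j^{-2})$. We apply the Borel--Cantelli lemma again and use $2^j\le\nu/h$. Almost surely, for all large $j$,
\[
  |Z(z)|\le\sqrt{2\log(2^jj^6)}+O(j^{-1/2})\le\sqrt{2L_h}+O\big(j^{-1/2}\log j\big).
\]
Since $w_h\lesssim\sqrt j/\log j$, the supremum over these scales is finite. The remaining $z$ lie in a compact subset of $\mT$, on which $Z$ is continuous.
\end{proof}

\begin{lem}\label{lem.kernel}
Under the assumptions of Theorem \ref{thm.decon}, write $v_z(u)=h^{-d}K_z((u-t)/h)$. Then $K_z$ is continuously differentiable, and the following bounds hold uniformly on $\mT$.
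\begin{itemize}
\item[(a)] $|K_z(y)|\lesssim\jp{y}^{-1}$, $\ |K_z'(y)|\lesssim\jp{y}^{-2}$, and $\int_{|y|\le2/h}(|K_z(y)|+|yK_z'(y)|)\,dy\lesssim1$.
\item[(b)] $\|v_z-v_{z'}\|_2\lesssim h^{-d-1/2}|z-z'|$ if $h\le h'$.
\item[(c)] There is $h_0\in(0,1]$ such that $\|K_z\|_2\gtrsim1$ for $h\le h_0$.
\end{itemize}
\end{lem}

\begin{proof}
For a Schwartz function $F$, Fubini's theorem gives
\[
  \int\phi_z\,\overline{\Op(a)F}=\frac1{2\pi}\int\Big(\int\overline{a(x,s)}\,\phi_z(x)e^{-ixs}\,dx\Big)\overline{\widehat F(s)}\,ds.
\]
The inner integral is therefore $\mF(\Op(a)^\star\phi_z)(s)$, and \eqref{eq.defv} becomes \eqref{eq.key}. Substituting $x=t+hy$ and $s=\xi/h$, we obtain
\begin{equation}\label{eq.Khat}
  \widehat K_z(\xi)=\int_0^1b_z(y,\xi)\,\phi(y)e^{-iy\xi}\,dy,\qquad b_z(y,\xi):=h^d\,b(t+hy,\xi/h).
\end{equation}

We need one bound for $b_z$ and one for $\phi$. Fix $\lambda\in(0,1]$ with $\lambda\le d$, and with $\lambda\le\gamma$ if $\gamma>0$. By Assumption \ref{ass.noise}, $b=|s|^\gamma\iota_s^{-\mu}\widetilde b$, where $|\partial_x^i\partial_s^j\widetilde b|\lesssim\jp{s}^{d-\gamma-j}$ for $j\le2$. The factor $\iota_s^{-\mu}$ is constant on each half-line. Treating $|s|\le1$ and $|s|\ge1$ separately, we find for $s\ne0$ that $|\partial_x^ib|\lesssim\jp{s}^d$ and $|s^j\partial_s^j\partial_x^ib|\lesssim|s|^\lambda\jp{s}^{d-\lambda}$, $j=1,2$. Since $h\jp{\xi/h}\le\jp{\xi}$, it follows for $\xi\ne0$ and each $i\ge0$ that
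\begin{equation}\label{eq.bz}
  |\partial_y^ib_z|\lesssim h^i\jp{\xi}^d,\qquad|\xi^j\partial_\xi^j\partial_y^ib_z|\lesssim|\xi|^\lambda\jp{\xi}^{d-\lambda}\quad(j=1,2).
\end{equation}
Next, the derivatives of $\phi$ up to order $N+1$ are finite measures on $[0,1]$, and $N>d+3/2$. For smooth $A$, integrating by parts $N+1$ times gives
\begin{equation}\label{eq.decay}
  \Big|\int A(y)\phi(y)e^{-iy\xi}\,dy\Big|\lesssim\|A\|_{C^{N+1}[0,1]}\,\jp{\xi}^{-d-5/2}.
\end{equation}

(a) Let $J(\xi)=\xi\widehat K_z(\xi)$. Differentiate \eqref{eq.Khat} under the integral sign and apply \eqref{eq.bz} and \eqref{eq.decay}. For $\xi\ne0$ this gives
\[
  |\widehat K_z|+|J|+|J'|\lesssim\jp{\xi}^{-3/2},\qquad|J''|\lesssim(1+|\xi|^{\lambda-1})\jp{\xi}^{-3/2}.
\]
Thus $K_z$ is continuously differentiable, vanishes at infinity, and $|K_z'|\lesssim1$. At the origin $J$ is continuous, and $J'(0\pm)=\widehat K_z(0\pm)=O(h^d)$ by the definition of $b_z$. We integrate $2\pi K_z'(y)=i\int J(\xi)e^{iy\xi}d\xi$ by parts twice on each half-line and get
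\[
  y^2|K_z'(y)|\lesssim|R(y)|+h^d,\qquad R(y):=\int_{\xi\ne0}J''(\xi)e^{iy\xi}\,d\xi.
\]
As $\|J''\|_1\lesssim1$, we conclude that $|K_z'(y)|\lesssim\jp{y}^{-2}$, and hence $|K_z(y)|\lesssim\jp{y}^{-1}$. Also $\|J''\|_{2/(2-\lambda)}\lesssim1$, so $\|R\|_{2/\lambda}\lesssim1$ by the Hausdorff--Young inequality. By H\"older's inequality,
\[
  \int_{|y|\le2/h}|yK_z'(y)|\,dy\lesssim1+\int_{|y|\ge1}\frac{|R(y)|}{|y|}\,dy+h^d\log\frac2h\lesssim1.
\]
The bound for $\int_{|y|\le2/h}|K_z|$ follows on integrating by parts, because $|yK_z(y)|\lesssim1$.

(b) Differentiating \eqref{eq.key} with respect to $t$ or $h$ replaces $\phi$ by $-h^{-1}\phi'$ or $-h^{-1}y\phi'$. For $\phi'$ and $y\phi'$, the bound \eqref{eq.decay} holds with exponent $-d-3/2$. The corresponding integrals \eqref{eq.Khat} are thus $O(\jp{\xi}^{-3/2})$ and bounded in $L^2$. It follows that $\|\partial_t\widehat v_z\|_2+\|\partial_h\widehat v_z\|_2\lesssim h^{-1}h^{1/2-d}$. Integrate along the segment from $z$ to $z'$.

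(c) Let $1\le\xi\le2$. By \eqref{eq.bz} with $i=1$,
\[
  \widehat K_z(\xi)=b_z(0,\xi)\widehat\phi(\xi)+O(h).
\]
Ellipticity and Assumption \ref{ass.noise} give $|b_z(0,\xi)|\gtrsim1$ for small $h$. The function $\widehat\phi$ is entire and not identically zero, so $\int_1^2|\widehat\phi|^2>0$. The claim follows from Plancherel's identity.
\end{proof}

\section{Further remarks on the statements}\label{app.examples}

The following examples justify Remarks \ref{rem.one} and \ref{rem.two}. We take $q=0$ and $h=l_n=u_n=1/k$ with $k=\lfloor\sqrt n\rfloor$. We use $\widehat g_n(s)=n^{1/4}(G_n(s+n^{-1/4})-G_n(s))$, where $G_n$ is the empirical distribution function. Then $\Delta_n=O_P(n^{-1/4})$, so $\rho_n$ and $r_n$ are polynomially small. In the last two examples $\mF(f_\epsilon)(s)=\jp{s}^{-2}$, and $\phi$ is real and smooth with integral one.

\begin{exam}[$W$ must depend on $G$]\label{ex.W}
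Let $\psi_z=\one_{[t,t+h]}$, $V_z=\sqrt h$ and $B_n=\{(0,h)\}$. Suppose that $\mG$ contains $G_1,G_2$ with $G_1(0)\ne G_2(0)$. For large $n$, the two standardized statistics are normalized increments of $\alpha_n$ over disjoint intervals. They converge to independent standard normal variables. Since $w_h\to\infty$, the two values of $T_n$ cannot both be close to the same random variable.
\end{exam}

\begin{exam}[$O_P$ cannot be replaced by $o_P$]\label{ex.oP}
Let $p=1$ and $B_n=\{(i/k,1/k):0\le i<k\}$. The $v_z$ have disjoint supports up to endpoints, so the normalized Wiener integrals are $k$ independent standard normal variables. By the Gumbel limit for their maximal modulus, $(2T_n^\infty+\frac12)\log L_h$ converges in law. By Theorem \ref{thm.decon}, $(2T_n+\frac12)\log L_h$ has the same limit. Now replace $\widehat g_n$ by the admissible estimator $(1+1/\log n)\widehat g_n$. The largest standardized statistic, which is $(1+o_P(1))\sqrt{2L_h}$, is multiplied by $(1+1/\log n)^{-1/2}$. This shifts the limit law by $-\lim L_h/\log n=-1/2$. For the new estimator $r_n=O_P(1/\log L_h)$, so a remainder $o_P(r_n)$ would leave the limit unchanged.
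\end{exam}

\begin{exam}[The order must be bounded from below]\label{ex.order}
Let $p(x,s)=\jp{s}^{-4}$, so that $m+r=-2$, and let $B_n=\{(0,h)\}$. Take $X_i$ standard normal; then $G\in\mG$ for suitable $c,C$. Here $v_z=\phi_z*f_\epsilon$, and $v_z/\|v_z\|_2\to e^{-|\cdot|}$ in $L^2$. Since $g$ is maximal at zero, the standardized statistic is asymptotically normal with variance
\[
  \frac{\operatorname{Var}(e^{-|Y_1|})}{g(0)}<\int e^{-2|y|}\,dy=1.
\]
Its Gaussian counterpart has variance one. As $w_h\to\infty$, no coupling makes $T_n-T_n^\infty(W)$ bounded in probability.
\end{exam}

\end{document}
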